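\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathpazo}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tTh}{\widetilde{\Theta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cov}{\mathit{Coverer}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\hel}{\mathsf{h}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ppj}{\textsc{ppj}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Heavy Sets, Planted Pointers, and the Pass Complexity\\ of Edge-Arrival Set Cover}
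\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set cover instance, with $m$ sets over a universe of size $n$, is an $m\times n$ incidence matrix. In the edge-arrival streaming model, the nonzero entries of this matrix are read in an adversarial order, so a set need not arrive in one piece. We determine the tradeoff between passes, space and approximation in this model, up to polylogarithmic factors, throughout the range where space sublinear in $m$ is possible. For every $p\le\log_2 n$ and every $\alpha$ between about $n^{1/(p+1)}$ and about $n$, finding an $\alpha$-approximate cover in $p$ passes takes
\[
  \tTh\bigl(n+m\,(n/\alpha^{p+1})^{2/p}\bigr)
\]
bits of space. For one pass, this closes the polynomial gap left by Khanna, Konrad, and Alexandru. To our knowledge, no matching bounds were known in this range for any fixed number of passes. We also obtain the tight tradeoff when an $\eps$ fraction of the universe may be left uncovered.

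The algorithm simulates a pass of the threshold greedy algorithm by a cascade of heavy-hitter sketches, each of which thins the stream for the next. The lower bound rests on a new pointer jumping problem, whose pointers are planted inside instances of multi-party set disjointness.
\end{abstract}

\section{Introduction}

In the \emph{set cover} problem we are given $m$ subsets of the universe $[n]=\{1,\ldots,n\}$, whose union is $[n]$, and we seek a smallest subcollection $\Opt$ with the same union. A cover is \emph{$\alpha$-approximate} if it has at most $\alpha|\Opt|$ sets. The problem has become a test case for the data-streaming model, where the basic question is how three quantities trade off: the number of passes, the space, and the approximation ratio. We write $\tO$, $\tOm$ and $\tTh$ to hide factors polynomial in $\log n$ and $\log m$.

Most work on this question assumes \emph{set arrival}: each set appears in the stream as one contiguous block. For that model, Chakrabarti and Wirth~\cite{CW} showed that the best ratio achievable in $p$ passes and $\tO(n)$ space is $\tTh(n^{1/(p+1)})$. Assadi and Sundaresan~\cite{AS} recently showed that smaller ratios $\alpha$ need $\tOm(m\,(n/\alpha^{p+1})^{1/p})$ space, which is optimal up to a constant factor in the number of passes.

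Contiguity is a strong assumption. A log of which user touched which item is not grouped by item, and a graph stream is not grouped into the neighbourhoods from which a dominating set is chosen. In the \emph{edge-arrival} model, the stream consists of the pairs $(S,x)$ with $x\in S$, in arbitrary order. The greedy algorithm of~\cite{CW} cannot be run on such a stream, because it decides on each set after seeing the whole of it. Even keeping one counter per set takes $\Omega(m)$ space, and $m$ may be far larger than $n$.

What can be done with less than one bit per set? Khanna, Konrad, and Alexandru~\cite{KKA} studied this for a single pass. For $\alpha=\tOm(\sqrt n)$ they gave an algorithm using $\tO(mn/\alpha^2)$ space and a lower bound of $\tOm(mn^2/\alpha^4)$. These agree only at $\alpha\approx\sqrt n$, where the space is about $m$. We answer the question for every number of passes.

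\subsection{Our Results and Techniques}

Throughout, $1\le p\le\log_2 n$. Our first result is an algorithm.

\begin{result}[Formalised as Theorem~\ref{thm:ub}]\label{res:ub}
If $\alpha$ exceeds $n^{1/(p+1)}$ by a suitable polylogarithmic factor, then an $\alpha$-approximate cover, with a certificate, can be found in $p$ passes over an edge-arrival stream using $\tO(n+m\,(n/\alpha^{p+1})^{2/p})$ space.
\end{result}

For $p=1$ the bound is $\tO(n+mn^2/\alpha^4)$. Thus the lower bound of~\cite{KKA} is the truth, and their algorithm can be improved by a polynomial factor.

As in~\cite{CW}, each pass lowers the number of uncovered elements that any one set may contain. We give such a pass two thresholds, $\sigma\le\tau$. It may spend one set for every $\sigma$ uncovered elements, and it must leave no set with many more than $\tau$ of them. If all but a few sets were smaller than $\sigma$, an $\ell_2$ heavy-hitter sketch of size $m\sigma^2/\tau^2$ would find the large ones. There are two obstacles. Sets of intermediate size can swamp the sketch. Also, the stream of uncovered elements depends on the sketch's own answers, which voids its guarantee. We remove both with a cascade of $O(\log m)$ stages through which information flows in one direction only. Each stage halves the number of large sets, using the random selection idea of Khanna and Konrad~\cite{KK}. The thresholds of successive stages grow just slowly enough to keep the second moment under control.

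Our second result shows that nothing better is possible.

\begin{result}[Main result, formalised as Theorem~\ref{thm:lb}]\label{res:lb}
Let $m\ge 3n$, and let $\alpha\ge n^{1/(p+1)}$ be smaller than $n$ by a suitable polylogarithmic factor. Every randomised $p$-pass edge-arrival algorithm that estimates $|\Opt|$ within a factor $\alpha$ uses $\tOm(m\,(n/\alpha^{p+1})^{2/p})$ space.
\end{result}

A certificate occupies $\Omega(n)$ bits, so Results~\ref{res:ub} and~\ref{res:lb} match. They can also be read as a formula for the approximation ratio. When $s\ge n$ and $m/s$ exceeds a suitable polylogarithm, the best ratio achievable in $p$ passes and $\tO(s)$ space is
\[
  \tTh\Bigl(\min\Bigl\{n,\; n^{1/(p+1)}\,(m/s)^{p/(2p+2)}\Bigr\}\Bigr).
\]
The factor $n^{1/(p+1)}$ is the one found by Chakrabarti and Wirth, and the second factor is the price of giving up contiguity. Extra passes remove the first factor but not the second.

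For Result~\ref{res:lb} we introduce \emph{planted pointer jumping}. Each level of pointers is spread among $t$ players. The one relevant pointer in a level is held by all of them, and every other pointer by at most one. A team therefore has two ways to find its pointer: solve $t$-party set disjointness, or wait to be told where to look. We show that with $M$ positions per level, waiting is the only option unless each message has about $M/t^2$ bits. The inputs at different levels are correlated, which complicates round elimination. We avoid an induction by comparing the protocol with a single idealised execution, in which each pointer is planted only at the last possible moment.

Both results extend to \emph{partial} covers, which may leave $\eps n$ elements uncovered. As in~\cite{ER,CW}, their size is compared with that of the best total cover.

\begin{result}[Formalised as Theorems~\ref{thm:ub-partial} and~\ref{thm:lb-partial}]\label{res:partial}
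Let $m\ge 3n$, $\eps\le\frac14$, and $Q=\min\{(n/\alpha)^{1/p},\eps^{-1/p}\}$. If $\alpha$ lies between $Q$ and $n$, with a polylogarithmic margin on each side, then the $p$-pass space complexity of finding an $\alpha$-approximate $(1-\eps)$-partial cover is $\tTh(n+mQ^2/\alpha^2)$.
\end{result}

\subsection{Related Work}

Set cover was first studied in the set-arrival model by Saha and Getoor~\cite{SG}. Emek and Ros\'en~\cite{ER} settled the one-pass ratio in $\tO(n)$ space, and Chakrabarti and Wirth~\cite{CW} settled the multi-pass ratio. Another line of work seeks small ratios using more space. It includes the algorithms of Demaine et al.~\cite{DIMV} and Har-Peled et al.~\cite{HIMV}, and the lower bounds of Assadi, Khanna, and Li~\cite{AKL}, Assadi~\cite{Assadi}, and Assadi and Sundaresan~\cite{AS}. Set-arrival lower bounds carry over to edge arrival. However, they cannot exceed $\tO(n)$ in our range of $\alpha$, because of the algorithm in~\cite{CW}.

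For edge arrival, Bateni, Esfandiari, and Mirrokni~\cite{BEM} gave a multi-pass $O(\log n)$-approximation in $\tO(mn^{O(1/p)}+n)$ space. The dominating set algorithm of Khanna and Konrad~\cite{KK} gives a one-pass $\tO(\sqrt n)$-approximation in $\tO(m+n)$ space. Besides the bounds quoted above, Khanna, Konrad, and Alexandru~\cite{KKA} showed that a random order reduces the space for this ratio by a factor of about $\sqrt n$. Indyk and Vakilian~\cite{IV} used $\ell_2$ heavy hitters and multi-party disjointness to show that estimating maximum coverage within a factor $\alpha$ in one pass takes $\tTh(m/\alpha^2)$ space.

Our reduction combines three existing ideas. Encoding a pointer as the difference of two regions is due to~\cite{CW}. Using random regions, so that the number of sets does not grow exponentially with $p$, is due to~\cite{AS}. Slicing a set among the players of a disjointness game is due to~\cite{KKA}. Our analysis of a single level is the information complexity argument of Bar-Yossef et al.~\cite{BJKS}, in the sharp form reached by Gronemeier~\cite{Gro} and Jayram~\cite{Jay}. Pointer chasing~\cite{NW} has been combined with set intersection before, by Assadi, Chen, and Khanna~\cite{ACK}. Their problem hides the value of each pointer, whereas ours hides its location and shares it among many players.

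\section{A Multi-Pass Algorithm in Sublinear Space}

\paragraph{Model of computation.}
We identify each set with its ID in $[m]$. The stream contains one token $(S,x)$ for each pair with $x\in S$, and no token is repeated. The order is arbitrary but is fixed in advance. The algorithm knows $n$ and $m$, and $n$ is assumed to be large enough. It must finish with an array $\Cov[1\ldots n]$ in memory, such that $\Cov[x]$ is a set containing $x$. The solution consists of the sets named in this array. Algorithms may be randomised and must succeed with probability at least $2/3$.

We use two standard tools. The first is the CountSketch.

\begin{fact}[\cite{CCF}]\label{fact:cs}
For every $w\ge1$ and $\beta\in(0,1)$ there is a randomised sketch of $O(w\log(m/\beta)\log(mn))$ bits that maintains a vector $f\in\{0,\ldots,n\}^m$ under increments and estimates its coordinates. For each fixed $f$, with probability at least $1-\beta$, every estimate has error at most $\|f'\|_2/\sqrt w$, where $f'$ is $f$ with its $w$ largest entries set to zero.
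\end{fact}

The second lets us sample sets without storing the sample. Put $K=8\ceil{\log_2(mn)}$ and $\lambda=16K$.

\begin{fact}\label{fact:tail}
Let $X$ be a sum of $K$-wise independent indicators, with mean $\mu$. Each of the following fails with probability at most $8(mn)^{-12}$: \textup{(a)} $X\le 2\mu+\lambda$; \textup{(b)} $X\ge1$, provided that $\mu\ge\lambda$.
\end{fact}

This follows from the inequality $\Pr[|X-\mu|\ge A]\le 8((K\mu+K^2)/A^2)^{K/2}$ of Bellare and Rompel~\cite{BR}, taking $A=\mu+\lambda$ for (a) and $A=\mu$ for (b).

\subsection{A Pass with Two Thresholds}

Let $U$ be the set of elements that are uncovered when the pass begins, and let $1\le\sigma\le\tau$ be integers. If $\sigma>|U|$, the pass does nothing. Otherwise it runs $H=\floor{\log_2 m}+1$ stages, numbered from $0$, with parameters
\[
  N_i=m/2^i,\qquad \delta_i=\min\{\tau,\,2^{\floor{i/2}}\sigma\},\qquad
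  \theta_0=0,\qquad \theta_{i+1}=\theta_i+3\delta_i .
\]
The aim is that at most $N_i$ sets should have $\theta_i$ or more tokens that reach stage $i$.

Stage $i$ samples the sets $K$-wise independently at rate $\rho_i$, the least power of two that is at least $\min\{1,\,2\lambda|U|/(\sigma N_i)\}$. Note that
\begin{equation}\label{eq:rate}
  \rho_iN_i\le 4\lambda|U|/\sigma .
\end{equation}
The stage counts the tokens of its sampled sets in a sketch with
\[
  w=\bigl\lceil 153\,H^3\,(m\sigma^2/\tau^2+\lambda n)\bigr\rceil,\qquad \beta=(mn)^{-12}.
\]
When a sampled set looks large, its tokens are \emph{captured}. Once the stage has captured a token of an element, it stops forwarding tokens of that element. Algorithm~\ref{alg:pass} gives the details. Each stage keeps its own record $M_i$ of captured elements, so that no stage can affect its own input.

\begin{algorithm}[ht]
\caption{~~One pass with thresholds $\sigma\le\tau$}\label{alg:pass}
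\begin{algorithmic}[1]
\Procedure{ThresholdPass}{$U,\sigma,\tau,\Cov$}
  \For{$i=0$ \textbf{to} $H-1$}
    \State choose a sample $\cS_i\subseteq[m]$ at rate $\rho_i$; start an empty sketch; $M_i\gets\varnothing$
  \EndFor
  \ForAll{tokens $(S,x)$ with $x\in U$}
    \For{$i=0$ \textbf{to} $H-1$}
      \If{$S\in\cS_i$}
        \State increment coordinate $S$ in sketch $i$
        \If{sketch $i$ estimates coordinate $S$ as at least $\theta_i+\delta_i$}
          \State $M_i\gets M_i\cup\{x\}$;\quad $\Cov[x]\gets S$ \Comment{the token is captured}
        \EndIf
      \EndIf
      \If{$x\in M_i$} \textbf{break} \Comment{the token goes no further}
      \EndIf
    \EndFor
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:pass}
The pass uses $\tO(n+m\sigma^2/\tau^2)$ space. With probability at least $1-(mn)^{-3}$,
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
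\item at most $9H\lambda|U|/\sigma$ sets have a token captured, and
\item when the pass ends, every set has fewer than $3H\tau$ uncovered elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The space bound is immediate, and so are (i) and (ii) if $\sigma>|U|$. Assume that $\sigma\le|U|$. Let $f_i(S)$ be the number of tokens of $S$ that reach stage $i$, where reaching stage $H$ means being forwarded by every stage. Put $\cB_i=\{S: f_i(S)\ge\theta_i\}$. We prove by induction that
\begin{equation}\label{eq:inv}
  |\cB_i|\le N_i\qquad(0\le i\le H).
\end{equation}
This is trivial for $i=0$. Now fix the random choices of the stages before $i$, and suppose that \eqref{eq:inv} holds up to $i$. This fixes the stream that reaches stage $i$, as well as $\cB_0,\ldots,\cB_i$. Below we assume that none of the failure events in Facts~\ref{fact:cs} and~\ref{fact:tail} occurs. There are $O(Hmn)$ such events over all stages, which gives the stated probability.

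\emph{The sketch is accurate.} By Fact~\ref{fact:tail}(a), $|\cB_g\cap\cS_i|\le 2\rho_iN_g+\lambda$ for each $g\le i$. In particular, \eqref{eq:rate} gives
\begin{equation}\label{eq:few}
  |\cB_i\cap\cS_i|\le 9\lambda|U|/\sigma\le w .
\end{equation}
Any other set $S\in\cS_i$ satisfies $\theta_g\le f_i(S)<\theta_{g+1}$ for some $g<i$. It then belongs to $\cB_g$, because $f_g(S)\ge f_i(S)$. We have $\theta_{g+1}\le 3H\delta_g$, $\delta_g\le\delta_i$, and $N_g\delta_g^2\le m\sigma^2$. Hence
\[
  \sum_{S\in\cS_i\setminus\cB_i}f_i(S)^2
  \le\sum_{g<i}(2\rho_iN_g+\lambda)\,9H^2\delta_g^2
  \le 9H^3\bigl(2\rho_i m\sigma^2+\lambda\delta_i^2\bigr).
\]
If $\delta_i=\tau$, then $\rho_im\sigma^2/\delta_i^2\le m\sigma^2/\tau^2$. Otherwise $\delta_i^2\ge 2^{i-1}\sigma^2$, so $\rho_im\sigma^2/\delta_i^2\le 2\rho_iN_i\le 8\lambda n$. In either case the sum is at most $w\delta_i^2$.

The same bound holds for every prefix of the stream, since counts only grow. The sketched vector does not depend on the sketch's random choices. We may therefore apply Fact~\ref{fact:cs} to each of the at most $mn$ prefixes. With \eqref{eq:few}, this shows that every estimate made at stage $i$ has error at most $\delta_i$.

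\emph{Few sets are used.} A set with a token captured at stage $i$ is sampled and has true count at least $\theta_i$. It thus lies in $\cB_i\cap\cS_i$. Summing \eqref{eq:few} over the stages will give (i).

\emph{The number of large sets halves.} Call a token $(S,x)$ that reaches stage $i$ \emph{late} if at least $\theta_i+2\delta_i$ tokens of $S$ reached stage $i$ before it. Lateness does not depend on the random choices of stage $i$. By the accuracy of the sketch, every late token of a sampled set is captured.

If $\rho_i=1$, no late token is forwarded. Otherwise, fix $x\in U$ and list its late tokens in order of arrival. They belong to distinct sets. If there are at least $\lambda/\rho_i$ of them, then by Fact~\ref{fact:tail}(b), one of the first $\lambda/\rho_i$ belongs to a sampled set. From that token on, no token of $x$ is forwarded. So the number of late tokens forwarded is at most $|U|\lambda/\rho_i\le\sigma N_i/2$.

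A set in $\cB_{i+1}$ has at least $\theta_i+3\delta_i$ forwarded tokens, of which at least $\delta_i\ge\sigma$ are late. Therefore $|\cB_{i+1}|\le N_i/2=N_{i+1}$, which completes the induction.

Finally, $N_H<1$, so $f_H(S)<\theta_H\le 3H\tau$ for every $S$. Every token of an element that remains uncovered reaches stage $H$. This proves (ii).
\end{proof}

\subsection{Algorithm and Analysis}

The full algorithm has real parameters $1\le q\le a$ and $\kappa\ge1$. Put $b_j=n/(\kappa q^j)$. In pass $j\in[p]$, we run \textsc{ThresholdPass} on the currently uncovered elements, with
\[
  \sigma_j=\ceil{b_{j-1}/a},\qquad \tau_j=\ceil{\max\{b_j,a\}} .
\]
Since $q\le a$, we have $\sigma_j\le\tau_j$. Following~\cite{ER,CW}, we also record the first set seen to contain each element, as a \emph{backup}. After the last pass, uncovered elements can be assigned to their backups.

\begin{lemma}\label{lem:passes}
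This algorithm uses $\tO(n+mq^2/a^2)$ space. Let $k=|\Opt|$ and suppose that $\kappa\le 2k$. With probability at least $2/3$, the $p$ passes use at most $54pH^2\lambda\,ak$ sets and leave at most $6Hk\max\{b_p,a\}$ elements uncovered.
\end{lemma}

\begin{proof}
We have $\sigma_j/\tau_j\le(b_{j-1}/a+1)/\max\{b_j,a\}\le 2q/a$, which gives the space bound. Suppose that the conclusions of Lemma~\ref{lem:pass} hold in every pass, and let $U_j$ be the set of uncovered elements after pass $j$. The $k$ sets in $\Opt$ cover $U_j$. So, for $j\ge1$,
\[
  |U_j|\le 3H\tau_jk\le 6Hk\max\{b_j,a\}.
\]
The final bound also holds for $j=0$, since $|U_0|=\kappa b_0\le 2kb_0$. As $\sigma_j\ge\max\{b_{j-1},a\}/a$, pass $j$ uses at most $9H\lambda|U_{j-1}|/\sigma_j\le 54H^2\lambda\,ak$ sets.
\end{proof}

Put $\gamma=60pH^2\lambda=O(p\log^2 m\log(mn))$.

\begin{theorem}\label{thm:ub}
If $\gamma\,n^{1/(p+1)}\le\alpha\le n$, there is a $p$-pass edge-arrival algorithm that finds an $\alpha$-approximate cover using $\tO(n+m\,(n/\alpha^{p+1})^{2/p})$ space.
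\end{theorem}

\begin{proof}
Take $a=\alpha/\gamma$, $q=(n/a)^{1/p}$, and $\kappa=1$. Then $1\le q\le a$ and $b_p=a$. By Lemma~\ref{lem:passes}, the passes and the backups together use at most $(54pH^2\lambda+6H)\,ak\le\alpha k$ sets. For the space bound, observe that $q^2/a^2=(n/a^{p+1})^{2/p}\le\gamma^4(n/\alpha^{p+1})^{2/p}$.
\end{proof}

\section{The Basic Lower Bound}

The additive term $n$ in Theorem~\ref{thm:ub} is unavoidable. If the instance consists of two sets that split the universe at random, then the certificate reveals the split. We now show that the other term is needed even to estimate $|\Opt|$.

\subsection{Warm Up: One-Pass Algorithms}

We first recall the idea behind the one-pass bound of~\cite{KKA}. Choose $M$ random regions $R_1,\ldots,R_M\subseteq[n]$, each of density $1/q$, and cut each region into $t$ slices. There are $t$ players, each holding a subset of $[M]$. If the $b$th player holds $i$, she inserts the $b$th slice of $R_i$ into set number $i$. The players' subsets are pairwise disjoint, except that one index $z$ is held either by all of them or by none. A final player inserts the complement of $R_z$.

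If everyone holds $z$, two sets cover the universe. If nobody does, then $R_z$ must be covered by slices of other regions. This takes about $qt$ sets, provided that $|R_z|\approx n/q$ is somewhat larger than $qt$. Telling the two cases apart requires messages of $\Omega(M/t^2)$ bits. Taking $q\approx n/\alpha$ and $t\approx\alpha/q$ gives the bound $\tOm(mn^2/\alpha^4)$.

A second pass defeats this instance, since by then $z$ is known. To resist more passes, we let the set at $z$ have a hole, which is one of the regions of a second instance, and so on.

\subsection{Planted Pointer Jumping}

Let $t$ be a power of two. A \emph{level} is a team of $t$ players. Its input is a $t\times M$ array with entries in $[M]\cup\{\bot\}$, of which the $b$th player holds row $b$.

The \emph{null} distribution $\nu$ on arrays has independent columns. Column $i$ has a uniformly random owner $D_i\in[t]$. Independently, it has a value $X_i$, which is $\bot$ with probability $\frac12$ and is otherwise uniform in $[M]$. The owner's entry is $X_i$, and the other entries are $\bot$. For $z\in[M]$ and $y\in[M]\cup\{\bot\}$, let $\nu^{z\to y}$ be the distribution obtained from $\nu$ by overwriting every entry of column $z$ with $y$.

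\begin{definition}
The game $\ppj_{p,t,M}$ has levels $1,\ldots,p$ and one final player. Draw $z_1,\ldots,z_{p+1}$ uniformly and independently from $[M]$. The final player holds $z_1$. Given these values, the levels' inputs are independent. Level $j<p$ has an input drawn from $\nu^{z_j\to z_{j+1}}$. Level $p$ has an input drawn from $\nu^{z_p\to z_{p+1}}$ in the \textsc{yes} case, and from $\nu^{z_p\to\bot}$ in the \textsc{no} case.

In one \emph{round}, each player broadcasts one message. The levels speak in the order $p,p-1,\ldots,1$, each in the order of its rows, and the final player speaks last. The last message determines whether the protocol accepts. The protocol's \emph{advantage} is the difference between its acceptance probabilities in the two cases.
\end{definition}

\begin{theorem}\label{thm:ppj}
A public-coin $p$-round protocol for $\ppj_{p,t,M}$ with $s$-bit messages has advantage at most $10\sqrt{p^3t^2s/M}$.
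\end{theorem}

We write $\|P-P'\|$ for total variation distance and $\hel^2(P,P')=\frac12\sum_\omega(\sqrt{P(\omega)}-\sqrt{P'(\omega)})^2$ for squared Hellinger distance. Recall that $\hel$ is a metric, that $\|P-P'\|\le\sqrt2\,\hel(P,P')$, and that $\KL(P\|P')\ge2\hel^2(P,P')$. We need the following inequality.

\begin{fact}[Jayram~\cite{Jay}]\label{fact:jay}
Consider a private-coin broadcast protocol for $t$ players, each holding one bit, where $t$ is a power of two. Let $P_A$ be the distribution of its transcript when the players holding a $1$ are those in $A\subseteq[t]$. Then $\hel^2(P_\varnothing,P_{[t]})\le4\sum_{b=1}^t\hel^2(P_\varnothing,P_{\{b\}})$.
\end{fact}

We first show that a level working alone cannot notice a planted pointer, even in the eyes of an observer who knows the pointer's location and value.

\begin{lemma}\label{lem:level}
Fix a deterministic broadcast protocol for one level, with at most $2^C$ possible transcripts. Let $\Pi(\mu)$ be the distribution of its transcript when the input is drawn from $\mu$. For independent and uniform $z,y\in[M]$, both
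\[
  \E_{z,y}\|\Pi(\nu)-\Pi(\nu^{z\to y})\|\qquad\text{and}\qquad \E_{z}\|\Pi(\nu)-\Pi(\nu^{z\to\bot})\|
\]
are at most $5\sqrt{tC/M}$.
\end{lemma}

\begin{proof}
Let $T$ be the transcript under $\nu$. The values $X_i$ are independent given $D=(D_1,\ldots,D_M)$, so
\begin{equation}\label{eq:sum}
  \sum_{i=1}^M I(X_i;T\mid D)\le I(X_1,\ldots,X_M;T\mid D)\le C .
\end{equation}
Fix $z$, and fix the list $d$ of owners of all columns other than $z$. The entries outside column $z$ are now independent across the players, and can be treated as private coins. This gives a private-coin protocol whose input is column $z$. Let its transcript distribution be $P_\bot$ when the column is all $\bot$, $P_{b,y}$ when only player $b$ holds $y$, and $P_{*,y}$ when every player holds $y$.

Put $\bar P_b=\frac12P_\bot+\frac12\E_yP_{b,y}$, and let $I_b$ be the mutual information between $X_z$ and $T$, conditioned on $d$ and on $D_z=b$. Then
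\begin{align*}
  \E_y\hel^2(P_\bot,P_{b,y})
  &\le2\hel^2(P_\bot,\bar P_b)+2\E_y\hel^2(P_{b,y},\bar P_b)\\
  &\le\KL(P_\bot\|\bar P_b)+\E_y\KL(P_{b,y}\|\bar P_b)=2I_b .
\end{align*}
Averaging and using \eqref{eq:sum}, we obtain $\E_{z,d,b,y}\hel^2(P_\bot,P_{b,y})\le2C/M$. For each fixed $y$, apply Fact~\ref{fact:jay}, reading $\bot$ as $0$ and $y$ as $1$. This gives $\E_{z,d,y}\hel^2(P_\bot,P_{*,y})\le8tC/M$. By Jensen's inequality,
\[
  \E\|P_\bot-P_{b,y}\|\le2\sqrt{C/M},\qquad \E\|P_\bot-P_{*,y}\|\le4\sqrt{tC/M}.
\]
Given $d$, the transcript distributions under $\nu$, $\nu^{z\to\bot}$ and $\nu^{z\to y}$ are $\E_b\bar P_b$, $P_\bot$ and $P_{*,y}$, respectively. The first two are at average distance at most $\sqrt{C/M}$. The lemma follows from the triangle inequality, since averaging over $d$ cannot increase total variation distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ppj}]
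By fixing the coins, we may assume that the protocol is deterministic. Consider either one of the two cases. Write $\mathbf z=(z_1,\ldots,z_{p+1})$, let $\nu_j^{\mathbf z}$ be the distribution of level $j$'s input given $\mathbf z$, and let $P$ be the joint distribution of $\mathbf z$ and the transcript.

For a transcript or transcript prefix $\pi$, let $A_j(\pi)$ be the set of arrays on which level $j$ would send the messages that $\pi$ attributes to it, given the other messages in $\pi$. Let $\chi(\mathbf z,\pi)\in\{0,1\}$ indicate whether the final player's messages in $\pi$ are consistent with $z_1$. The levels are independent given $\mathbf z$, so
\begin{equation}\label{eq:real}
  P(\mathbf z,\pi)=M^{-(p+1)}\,\chi(\mathbf z,\pi)\prod_{j=1}^p\nu_j^{\mathbf z}(A_j(\pi)).
\end{equation}

\emph{An idealised execution.} Draw $\mathbf z$ as before, and let the final player act as before. Each level $j$ draws an independent \emph{stand-in} array from $\nu$, and uses it in rounds $1,\ldots,j$. Let $\pi_j$ be the transcript at the end of level $j$'s turn in round $j$. If $j<p$, the level then draws a fresh array from $\nu_j^{\mathbf z}$ conditioned on $A_j(\pi_j)$, and uses it in all later rounds. If that conditioning event has probability zero, it keeps the stand-in.

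Let $P^*$ be the resulting distribution of $\mathbf z$ and the transcript. Level $p$ only ever uses its stand-in, so $P^*$ is the same in the \textsc{yes} and \textsc{no} cases. It therefore suffices to prove that $\|P-P^*\|\le5\sqrt{p^3t^2s/M}$.

\emph{The likelihood ratio.} On the support of $P^*$, define
\[
  r_j=\frac{\nu_j^{\mathbf z}(A_j(\pi_j))}{\nu(A_j(\pi_j))}.
\]
We claim that $P=P^*\prod_jr_j$ on this support. If some $r_j$ is zero, both sides vanish, because $A_j(\pi)\subseteq A_j(\pi_j)$. Otherwise, $P^*(\mathbf z,\pi)$ is given by \eqref{eq:real} with the $j$th factor replaced by
\[
  \nu(A_j(\pi_j))\cdot\frac{\nu_j^{\mathbf z}(A_j(\pi))}{\nu_j^{\mathbf z}(A_j(\pi_j))}
  =\frac{\nu_j^{\mathbf z}(A_j(\pi))}{r_j}.
\]
This includes $j=p$, for which $A_p(\pi)=A_p(\pi_p)$. The claim follows. Since $\prod_jr_j\ge\prod_j\min\{r_j,1\}\ge1-\sum_j(1-r_j)_+$, we get
\begin{equation}\label{eq:split}
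  \|P-P^*\|=\E_{P^*}\Bigl(1-\prod_jr_j\Bigr)_+\le\sum_{j=1}^p\E_{P^*}(1-r_j)_+ .
\end{equation}

\emph{Bounding one term.} In the idealised execution, $\pi_j$ is generated without using $z_j$ or $z_{j+1}$. To see this, note that level $i$ consults $\mathbf z$ only for its messages after round $i$, and then only through $z_i$ and $z_{i+1}$. The prefix $\pi_j$ consists of rounds $1,\ldots,j-1$, followed by the turns of levels $p,\ldots,j$ in round $j$. Within this prefix, only levels $i\le j-2$ have sent such messages. The final player uses only $z_1$, and has not spoken if $j=1$.

Now fix all the randomness of the idealised execution except $z_j$, $z_{j+1}$, and level $j$'s stand-in. Every message in $\pi_j$ sent from outside level $j$ becomes a function of the preceding messages. So $\pi_j$ is the transcript of a deterministic protocol for level $j$ alone, with at most $2^{pts}$ possible transcripts. This protocol does not depend on $z_j$ or $z_{j+1}$, which remain uniform and independent. On an input drawn from $\mu$, it produces each of its possible transcripts $\pi_j$ with probability $\mu(A_j(\pi_j))$.

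The conditional expectation of $(1-r_j)_+$ therefore equals $\E_{z_j,z_{j+1}}\|\Pi(\nu)-\Pi(\nu_j^{\mathbf z})\|$. By Lemma~\ref{lem:level}, this is at most $5\sqrt{pt^2s/M}$. Summing over $j$ in \eqref{eq:split} completes the proof.
\end{proof}

\subsection{Reduction to Set Cover}

Put $\ell=3\ln(100m)$. We state the reduction in a form that also serves for partial covers.

\begin{theorem}\label{thm:red}
Let $m\ge3n$, $\eta\in(0,1]$, and $q=\eta^{-1/p}$. Let $a$ satisfy $a\ge\max\{q,8\}$ and $\eta n\ge a\ell$. Suppose that a $p$-pass edge-arrival algorithm distinguishes, with probability at least $2/3$, between
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item instances that have a cover of size at most $p+1$, and
\item instances in which every collection of fewer than $a/8$ sets leaves more than $\eta n/4$ elements uncovered.
\end{enumerate}
Then it uses $\Omega(mq^2/(p^4a^2))$ bits of space.
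\end{theorem}

\begin{proof}
Let $M=\floor{(m-n-1)/p}\ge m/(4p)$, and let $t$ be the least power of two that is at least $a/q$. Then $t\le2a/q$. We turn an input to $\ppj_{p,t,M}$ into a stream.

Using public coins, choose independent random \emph{regions} $R_{j,i}\subseteq[n]$, for $j\in[p]$ and $i\in[M]$. Each element joins each region independently with probability $1/q$. Partition each region into \emph{slices} $R_{j,i}^1,\ldots,R_{j,i}^t$ by placing each of its elements in an independent, uniformly random slice. Define $R_{p+1,y}=\varnothing$ for every $y$.

There is one set $S_{j,i}$ for each region. If the $b$th player of level $j$ has the entry $y\ne\bot$ in column $i$, she produces the tokens
\[
  (S_{j,i},x)\qquad\text{for all } x\in R_{j,i}^b\setminus R_{j+1,y}.
\]
The final player produces the set $S_0=[n]\setminus R_{1,z_1}$ and all $n$ singletons, which makes the instance feasible. The stream lists the players' tokens in speaking order. Slices of one region are disjoint, so no token is repeated. At most $m$ set IDs are used, and any remaining sets are empty.

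In the \textsc{yes} case, $S_{j,z_j}=R_{j,z_j}\setminus R_{j+1,z_{j+1}}$ for every $j\in[p]$. An element outside $S_0$ lies in $R_{1,z_1}$, so there is a largest $j\in[p]$ for which it lies in $R_{j,z_j}$. It is then covered by $S_{j,z_j}$. Thus (i) holds.

In the \textsc{no} case, fix the players' inputs and consider the \emph{core} $Z=\bigcap_{j=1}^pR_{j,z_j}$. Its size is binomial with mean $\eta n\ge8\ell$, so $|Z|\ge\eta n/2$ except with probability $e^{-\ell}$. The set $S_{p,z_p}$ is empty. The set $S_0$ and the sets $S_{j,z_j}$ with $j<p$ are disjoint from $Z$.

Every other set $S_{j,i}$ lies inside one slice of a region that is independent of $Z$. The size of that slice's intersection with $Z$ is binomial with mean $\eta n/(qt)\le\eta n/a$. By a Chernoff bound, it exceeds $2\eta n/a$ with probability at most $e^{-\eta n/(3a)}\le1/(100m)$. Singletons also obey this size bound. So, with probability at least $23/24$, we have $|Z|\ge\eta n/2$ and every set contains at most $2\eta n/a$ elements of $Z$. In that event (ii) holds.

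The players simulate a space-$s$ algorithm by broadcasting its memory in turn, using one round per pass. The resulting protocol has advantage at least $\frac23-\frac13-\frac1{24}>\frac14$. By Theorem~\ref{thm:ppj}, $s\ge M/(1600p^3t^2)=\Omega(mq^2/(p^4a^2))$.
\end{proof}

\subsection{Pass/Space/Approximation Tradeoff for Set Cover}

\begin{theorem}[Main result]\label{thm:lb}
Let $m\ge3n$ and $n^{1/(p+1)}\le\alpha\le n/(16(p+1)\ell)$. Suppose that a $p$-pass edge-arrival algorithm returns, with probability at least $2/3$, a number between $|\Opt|$ and $\alpha|\Opt|$. Then its space usage is
\[
  \Omega\!\left(\frac{m\,(n/\alpha^{p+1})^{2/p}}{p^6\,(\log m)^{2/p}}\right).
\]
\end{theorem}

\begin{proof}
Take $a=16(p+1)\alpha$ and $\eta=a\ell/n\le1$. Then $q=(n/(a\ell))^{1/p}\le(n/\alpha)^{1/p}\le\alpha\le a$, so Theorem~\ref{thm:red} applies. A correct answer is at most $(p+1)\alpha$ in case (i), and at least $a/8=2(p+1)\alpha$ in case (ii). The algorithm therefore distinguishes the cases and needs $\Omega(mq^2/(p^4a^2))$ space. Since $(16(p+1))^{2/p}=O(1)$, this is the stated bound.
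\end{proof}

Two special cases are worth noting. With $p=\floor{\log_2n}$ passes, the space complexity is $\tTh(n+m/\alpha^2)$. With $m=n^2$ sets and $\tO(n)$ space, the best $p$-pass ratio is $\tTh(n^{1/2+1/(2p+2)})$, compared with $\tTh(n^{1/(p+1)})$ under set arrival.

\section{Extension to Partial Cover}

A \emph{$(1-\eps)$-partial cover} is a collection of sets that leaves at most $\eps n$ elements uncovered. Its certificate names a covering set for all but at most $\eps n$ elements. It is $\alpha$-approximate if it has at most $\alpha|\Opt|$ sets, where $\Opt$ is still an optimum total cover. Let $0<\eps\le\frac14$ and put
\[
  Q=\min\{(n/\alpha)^{1/p},\,\eps^{-1/p}\}.
\]

\subsection{Upper Bound}

\begin{theorem}\label{thm:ub-partial}
If $\gamma^2Q\le\alpha\le n$, there is a $p$-pass edge-arrival algorithm that finds an $\alpha$-approximate $(1-\eps)$-partial cover using $\tO(n+mQ^2/\alpha^2)$ space.
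\end{theorem}

\begin{proof}
If $Q=(n/\alpha)^{1/p}$, then $\alpha^{p+1}\ge\gamma^{2p}n\ge\gamma^{p+1}n$, and Theorem~\ref{thm:ub} gives a total cover within the stated space.

Otherwise, take $a=\alpha/\gamma$ and $q=(6H/\eps)^{1/p}$. Then $q\le6HQ\le a$. Run the algorithm of Lemma~\ref{lem:passes} in parallel for $\kappa=1,2,4,\ldots,2^{\ceil{\log_2n}}$. In each run, use backups only if more than $\eps n$ elements remain uncovered. Every run then yields a $(1-\eps)$-partial cover, and we return the smallest.

Let $k=|\Opt|$ and consider the run with $k\le\kappa<2k$. Here $6Hkb_p\le6Hn/q^p=\eps n$, so the passes leave at most $\max\{\eps n,\,6Hka\}$ elements uncovered. This run therefore uses at most $6Hka$ backups, and at most $\gamma ak=\alpha k$ sets in all. The space is $\tO(n+mq^2/a^2)=\tO(n+mQ^2/\alpha^2)$.
\end{proof}

\subsection{Lower Bound}

\begin{theorem}\label{thm:lb-partial}
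Let $m\ge3n$ and $Q\le\alpha\le n/(16(p+1)\ell)$. Suppose that a $p$-pass edge-arrival algorithm returns, with probability at least $2/3$, the size of some $\alpha$-approximate $(1-\eps)$-partial cover. Then it uses $\Omega(mQ^2/(\alpha^2p^6(\log m)^{2/p}))$ space.
\end{theorem}

\begin{proof}
Take $a=16(p+1)\alpha$ and $\eta=\max\{4\eps,\,a\ell/n\}\le1$. Then $q=\eta^{-1/p}$ satisfies
\[
  Q/(16(p+1)\ell)^{1/p}\le q\le Q\le a .
\]
In case (i) of Theorem~\ref{thm:red}, a correct answer is at most $(p+1)\alpha$. In case (ii), since $\eps n\le\eta n/4$, every $(1-\eps)$-partial cover has at least $a/8=2(p+1)\alpha$ sets. The bound follows from that theorem.
\end{proof}

A partial certificate for a random split of the universe into two sets determines at least three quarters of the split. The term $n$ in Theorem~\ref{thm:ub-partial} is therefore needed as well, which completes the proof of Result~\ref{res:partial}.

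\section{Discussion}

The threshold $\alpha=n^{1/(p+1)}$ of Chakrabarti and Wirth divides the edge-arrival problem in two. Put $\xi=(n/\alpha^{p+1})^{1/p}$. Below the threshold we have $\xi>1$, and Assadi and Sundaresan~\cite{AS} prove that about $m\xi$ space is needed. Above it we have $\xi<1$, and the space is about $n+m\xi^2$. In the latter range, $1/\xi$ is roughly the gap $\tau/\sigma$ between the two thresholds of a pass, and also the number $t$ of players in a level. The algorithm and the lower bound thus meet at the same task: finding one set that is $1/\xi$ times larger than the rest.

Our results have several limits. They do not improve any bound for set arrival, and they say nothing new below the threshold. They are tight only up to polylogarithmic factors. For estimating $|\Opt|$, as opposed to certifying a cover, we have not shown that the additive term $n$ is needed. The algorithm assumes that tokens are never repeated or deleted, since it counts tokens rather than distinct elements. Finally, the lower bound uses an adversarial order. The algorithm of~\cite{KKA} shows that a random order helps in one pass, and the full tradeoff for random order remains open.

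\end{document}
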